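# The Sign of the Equilateral Bispectrum for Arbitrary Mass and Sound Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically a range of couplings for which tree-level scalar exchange during inflation gives a negative equilateral bispectrum, whatever the spectrum of exchanged particles. Let $c_1$ and $c_2$ be the coefficients of $\delta g^{00}\sigma$ and $(\delta g^{00})^2\sigma$. For every mass $m>0$ and every sound speed $0<c_s\le 1$, we prove negativity for

$$\frac14-\frac{17}{32c_s^2}\le \frac{c_2}{c_1}\le\max\Big\{1,\ \frac14+\frac1{2c_s^2}\Big\}.$$

At $c_s=1$ this window is $[-9/32,\,1]$, and its lower edge is optimal. For $m^2\ge 2H^2$, which includes the principal series, the bispectrum is negative whenever $|c_2|\le|c_1|$. The bounds hold for any number of particles. They therefore exclude a recently reported sign reversal by multi-particle exchange with subdominant $c_2$. The proof combines a real integral representation of the seed correlator with Sturm comparison.

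## I. Introduction

Massive fields present during inflation leave an imprint on the three-point function of the curvature perturbation [1,2]. The sign of this imprint in the equilateral configuration is one of its simplest properties, and it is natural to ask how much of it is fixed independently of the particle spectrum.

In the effective field theory (EFT) of inflation [3], the leading couplings linear in a hidden scalar $\sigma$ are

$$\mathcal L_{\rm int}=\sqrt{-g}\,\big[c_1\,\delta g^{00}+c_2\,(\delta g^{00})^2\big]\sigma,\qquad \delta g^{00}=-2\dot\pi+(\partial_\mu\pi)^2 .\tag{1}$$

Here $\pi=-\zeta/H$ is the Goldstone mode, with sound speed $c_s$, while $\sigma$ propagates at unit speed.

De Rham, Jazayeri and Tolley [4] found that for $c_2=0$ and $c_s=1$ the equilateral bispectrum is negative throughout the principal series. They obtained this by plotting the exact exchange amplitude against the mass, and extended it to general gapped sectors through the Källén–Lehmann representation.

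Ghosh, Maity and Ullah [5] showed that $c_2$ can reverse the sign. They plotted the critical value of $c_2/c_1$ for selected sound speeds and for up to three principal-series particles. They also reported that several particles can reverse the sign with a subdominant $c_2$, and that for $c_s<1$ the contribution of $\dot\pi^2\sigma$ has the same sign at all masses.

Here we treat all masses, all sound speeds $c_s\le1$ and all spectra at once. We show that:

- The equilateral bispectrum is negative in the window quoted in the abstract. The case $c_2=0$ proves the observation of [4] and extends it to light fields and to $c_s<1$.
- The lower edge is optimal at $c_s=1$. The upper edge cannot be raised beyond $\frac14+\frac{17}{16c_s^2}$.
- No principal-series spectrum gives a positive equilateral bispectrum with $|c_2|\le|c_1|$. The $\dot\pi^2\sigma$ contribution changes sign within the principal series for every $c_s\le1$. These statements correct the two reports of [5] just mentioned.
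- For $c_2=0$ and $m^2\le2H^2$, the bispectrum is negative for every triangle.

As in [5], we consider the single-exchange diagram, at leading order in the couplings, in the decoupling limit and the Bunch–Davies state.

Section II derives the representation of the seed function and the oscillation bounds that we need. Section III proves the sign theorem and its consequences. We conclude in Sec. IV.

**Notational conventions.** We set $H=1$ and write $k_{ij}=k_i+k_j$, $(z)_+=\max(z,0)$ and

$$\mu^2=-\nu^2=m^2-\tfrac94,\qquad \lambda=m^2-2 .$$

All decimals below are values of, or bounds on, elementary functions at stated points.

## II. Four-point seed function

### The four-point correlation

Let $G_{ab}$ be the in-in propagators of $\sigma$, built from the mode function $\pi^{-1/2}e^{-i\pi/4}(-\eta)^{3/2}K_\nu(ik\eta)$. The seed function is

$$F(x,y)=\frac k2\sum_{a,b=\pm}(ia)(ib)\int_{-\infty}^0\frac{d\eta}{\eta^2}\frac{d\eta'}{\eta'^2}\,e^{ik(ax\eta+by\eta')}\,G_{ab}(k,\eta,\eta').\tag{2}$$

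The variables of [4,5] are $u=1/x$ and $v=1/y$.

For $m^2\le2$ the four terms diverge separately at late times. In their sum, the later vertex carries a sine and the earlier one an imaginary part. The sum therefore converges, and is analytic in $m^2$, for all $m>0$.

### Bootstrap differential equation

The seed is symmetric and smooth for $x,y>0$, and obeys [6,7]

$$L_xF=L_yF=\frac1{x+y},\qquad L_x=\partial_x(x^2-1)\partial_x+\lambda .\tag{3}$$

We fix the solution by its value at zero energy. Take $0\le{\rm Re}\,\nu<\frac12$ and rotate each branch to imaginary time, as in [8]. This gives

$$F=\int_0^\infty\frac{dz\,dz'}{\sqrt{zz'}}\,e^{-xz-yz'}\Big[\frac{1-\sin\pi\nu}{\pi}K_\nu(z)K_\nu(z')-I_\nu(z_<)K_\nu(z_>)\Big].$$

The integral converges absolutely down to $x=y=0$. At that point we use

$$I_\nu(z_<)K_\nu(z_>)=\int_0^\infty\frac{q\,dq}{1+q^2}J_\nu(qz)J_\nu(qz')$$

and the Mellin transforms of $J_\nu$ and $K_\nu$. Each of the two terms then equals $\frac\pi4\Gamma(\frac14+\frac\nu2)^2/\Gamma(\frac34+\frac\nu2)^2$. Hence

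$$F(0,0)=0,\tag{4}$$

as expected from $G_{++}+G_{--}=G_{+-}+G_{-+}$.

### Structure of the solution

With $\alpha_\pm=\frac34\pm\frac\nu2$, define

$$\begin{aligned}
P(t)&=t\,{}_2F_1(\alpha_+,\alpha_-;1;1-t^2),\\
\phi(t)&=t\,{}_2F_1(\alpha_+,\alpha_-;\tfrac32;t^2),\\
\rho(t)&={}_2F_1(\alpha_+,\alpha_-;\tfrac32;-t^2).
\end{aligned}$$

The Legendre function $P$ is the solution of $LP=0$ that is regular at $t=1$. The function $\phi$ is the odd solution, and $\phi(it)=it\rho(t)$. Its expansion is

$$\phi(t)=\sum_{k\ge0}\phi_k\,t^{2k+1},\qquad \phi_k=\frac1{(2k+1)!}\prod_{j=0}^{k-1}(m^2+4j^2+6j)>0 .\tag{5}$$

The series for $P$ also has positive coefficients, and $P(0)=\sqrt\pi/[\Gamma(\alpha_+)\Gamma(\alpha_-)]>0$. Thus $P>0$ on $[0,1]$ for every $m>0$.

**Proposition 1.** *For $m>0$, $x>0$ and $0\le y\le1$,*

$$F(x,y)=\frac{P(y)}{P(0)}\left[\int_0^\infty\frac{x\,t\rho(t)}{x^2+t^2}\,dt+\int_0^y\frac{\phi(t)}{x+t}\,dt\right]+\frac{\phi(y)}{P(0)}\int_y^1\frac{P(t)}{x+t}\,dt .\tag{6}$$

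*Proof.* Both sides are analytic in $m^2$, so we may take $m^2>2$. Call the first integral $f(x)$.

Since $L_x-L_y$ annihilates $1/(x+y)$, the operator $L_x$ acts on $x/(x^2+t^2)={\rm Re}\,(x+it)^{-1}$ as $\partial_t(1+t^2)\partial_t+\lambda$. The latter operator annihilates $t\rho$. Two integrations by parts leave only the boundary term at $t=0$, so $L_xf=1/x$.

The function $f$ is smooth and vanishes as $x\to0$. By (3) and (4), $F(x,0)$ has the same three properties. The difference is a multiple of $P$ that vanishes at the origin, so $F(x,0)=f(x)$.

Now solve $L_yF=1/(x+y)$ on $[0,1]$, with this value at $y=0$ and regularity at $y=1$. The Green function is $\phi(y_<)P(y_>)/P(0)$, which gives (6). ∎

Other Legendre representations of the exchange diagram appear in [9–11]. The advantage of (6) is that only $\rho$ can change sign.

### Oscillation bounds

Put $t=\sinh\chi$, $\psi(\chi)=t\rho(t)\cosh^{1/2}\chi$ and $\Psi(\chi)=\int_0^\chi\psi$. Then

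$$\psi''+\Big(\mu^2-\frac1{4\cosh^2\chi}\Big)\psi=0,\qquad\psi(0)=0,\quad\psi'(0)=1 .\tag{7}$$

For $\mu>\frac12$ we write $\bar\mu=(\mu^2-\frac14)^{1/2}$.

**Lemma 2.**

(a) *$\rho$ decreases strictly from $\rho(0)=1$ until its first zero, and has no zero if $\mu^2\le0$. Beyond the first zero, $-1/\pi<\rho<1/(2\pi)$. If $\mu>0$, then $\psi\ge\sin(\mu\chi)/\mu$ on $[0,\pi/\mu]$.*

(b) *$\Psi\ge0$. If $\mu>\frac12$, then $|\psi|\le1/\bar\mu$ and $\Psi\le2/\bar\mu^2$.*

(c) *Let $0\le a\le b$. Then $\Psi(b)\ge\Psi(a)$ if $\mu^2\le0$ or $a+b\le2\pi/\mu$. If $\mu>\frac12$, then in all cases $\Psi(b)-\Psi(a)\ge-(a+b-2\pi/\mu)_+/\bar\mu$.*

*Proof.* Monotonicity follows from $[t^2(1+t^2)\rho']'=-m^2t^2\rho$. If $\mu^2\le0$, Eq. (7) gives $\psi>0$ and the other claims are immediate. So let $\mu>0$.

(a) Sturm comparison with $\sin(\mu\chi)/\mu$ gives the lower bound on $\psi$. It also shows that the positive zeros satisfy $\chi_j>j\pi/\mu$. The function $w=t\rho$ obeys $w_{\chi\chi}+\tanh\chi\,w_\chi+\lambda w=0$, so $w_\chi^2+\lambda w^2\le1$. Hence $|\rho|<1/(\mu\chi)$. Negative values occur only beyond $\chi_1$, and positive values recur only beyond $\chi_2$.

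(b) We use Makai's reflection argument [12]. The coefficient in (7) is increasing. Comparing the solution with its mirror image about a zero gives

$$|\psi(\chi_j+\delta)|\le|\psi(\chi_j-\delta)|\qquad(0\le\delta\le\chi_{j+1}-\chi_j).$$

Each half-wave therefore fits inside the preceding one, and $0\le\Psi\le\Psi(\chi_1)$. If $\mu>\frac12$, the first half-wave lies below $\sin(\bar\mu\chi)/\bar\mu$.

(c) Suppose $a+b\le2\chi_1$. The case $b\le\chi_1$ is trivial. Since $\Psi\ge\Psi(\chi_2)$ beyond $\chi_2$, we may assume $\chi_1<b\le\chi_2$. Reflection then gives $\Psi(b)\ge\Psi(2\chi_1-b)\ge\Psi(a)$. For the last claim, lower $a$, and then $b$ if necessary, until $a+b=2\pi/\mu$, and use $|\psi|\le1/\bar\mu$. ∎

## III. Bispectrum for the exchange of a massive scalar

### Cubic structures from the EFT of inflation

Equation (1) contains the mixing $-2c_1\dot\pi\sigma$ and the vertices $-(c_1-4c_2)\dot\pi^2\sigma$ and $c_1a^{-2}(\partial_i\pi)^2\sigma$.

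The bulk-to-boundary propagators of $\pi$ are $\mathcal P(k)(1\mp ic_sk\eta)e^{\pm ic_sk\eta}$, where $\mathcal P\propto k^{-3}$ is the power spectrum. At the cubic vertex, each factor $\pm ik_3\eta$ becomes $\partial_x$, with $x=c_sk_{12}/k_3$. Using $\zeta=-\pi$ and $\mathcal P_i=\mathcal P(k_i)$, we obtain

$$\begin{aligned}B_\zeta=-8c_s^2c_1k_3\mathcal P_1\mathcal P_2\mathcal P_3\Big[&(c_1-4c_2)\frac{c_s^4k_1^2k_2^2}{k_3^2}\partial_x^2\\&-c_1\,\mathbf k_1\!\cdot\!\mathbf k_2\Big(1-x\partial_x+\frac{c_s^2k_1k_2}{k_3^2}\partial_x^2\Big)\Big]F(x,c_s)+2\text{ perms}.\end{aligned}\tag{8}$$

In the equilateral configuration $x=2c_s$. With $s=x^2=4c_s^2$ and $r=c_2/c_1$,

$$B_\zeta^{\rm equil}=-12c_s^2c_1^2k^3\mathcal P^3\,\Lambda_g,\qquad \Lambda_g=F-xF_x+g\,x^2F_{xx},\qquad g=\frac14+\frac s8(1-4r).\tag{9}$$

As $m\to\infty$, the first term of (6) is exponentially small, and $m^2$ times the Green function tends to a delta function. This is the usual contact limit $m^2F\to1/(x+y)$, in which

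$$m^2\Lambda_g\to\frac{17+4c_s^2(1-4r)}{27c_s}.\tag{10}$$

At $r=0$, the ratio $17:4c_s^2$ reproduces the known ratio of the $\dot\pi(\partial_i\pi)^2$ and $\dot\pi^3$ amplitudes generated by $(\delta g^{00})^2$ [13]. This checks the relative weight of the two vertices in (8). That weight agrees with [4,5] at $c_s=1$, and differs from Eqs. (30)–(31) of [5] by a factor $c_s^2$ otherwise.

### From the seed correlator to the bispectrum

Substituting (6), we find

$$\Lambda_g=\frac{xP(c_s)}{P(0)}\,T_g,\qquad T_g=U_g+V_g+W_g .$$

In terms of $\tau=t/x$ and $p=1/(1+\tau^2)$, the three terms are

$$\begin{aligned}
U_g&=\int_0^1\rho(x\tau)\,[1+g(4p-3)]\,dp,\\
V_g&=\sum_{k\ge0}\phi_k\,s^k\beta_k(g),\qquad\beta_k(g)=\int_0^{1/2}\tau^{2k+1}S_g(\tau)\,d\tau,\\
W_g&=\frac{\phi(c_s)}{sP(c_s)}\int_{c_s}^1P(t)\,S_g(t/x)\,dt,\qquad S_g(\tau)=\frac{\tau^2+3\tau+2+2g}{(1+\tau)^3}.
\end{aligned}\tag{11}$$

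The same decomposition holds at any $(x,y)$ with $y\le1$, after replacing $c_s$ by $y$ and the limit $\frac12$ by $y/x$.

Direct integration gives

$$\beta_0(g)=\tfrac16+\tfrac g9 .$$

Let $g\ge-\frac54$. Then $\beta_0>0$, and $S_g$ changes sign at most once, from negative to positive, at some $\tau<\frac12$. It follows that every $\beta_k$ is positive and that $W_g\ge0$. Only $U_g$ can be negative.

To bound it, write

$$U_g=\int_0^\infty h_g\,dJ=-\int_0^\infty J\,h_g'\,d\tau,$$

where

$$h_g=2p^2[1+g(4p-3)]\,(1+4\tau^2)^{1/4},\qquad J(\tau)=\int_0^\tau\frac{\rho(x\tau')\,\tau'\,d\tau'}{(1+4\tau'^2)^{1/4}} .$$

The profile $h_g$ depends on neither $m$ nor $c_s$. Its derivative with respect to $p$ has the sign of

$$7(1-3g)+(62g-6)p-36gp^2.\tag{12}$$

As a function of $\tau$, $h_g$ therefore has a single maximum if $g<-\frac15$ and a single minimum if $g>\frac13$. The profile $h_0$ is positive and decreasing.

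In the variable $\chi={\rm arcsinh}\,x\tau$ we have $dJ=s^{-1}\omega\psi\,d\chi$, with $\omega=[(1+s\tau^2)/(1+4\tau^2)]^{1/4}$. Since $s\le4$, the factor $\omega$ is nonincreasing and $\omega(0)=1$. The second mean value theorem and Lemma 2 then give

$$J\ge0,\qquad J\le\frac2{s\bar\mu^2}\quad(\mu>\tfrac12).\tag{13}$$

In particular $U_0\ge0$. They also give, for $\tau_-\le\tau_+$ and $\vartheta_\pm={\rm arcsinh}\,2\tau_\pm$,

$$J(\tau_+)-J(\tau_-)\ge-\frac{(\vartheta_-+\vartheta_+-2\pi/\mu)_+}{s\bar\mu}.\tag{14}$$

The right side of (14) is to be read as zero when $\mu^2\le0$ or $\vartheta_-+\vartheta_+\le2\pi/\mu$.

Finally, applying $1-x\partial_x$ to (3) gives the identity

$$\partial_x\Big[\frac{(x^2-1)^2}xF_{xx}\Big]=\frac{x^2-1}{x^2}\Big[\lambda N-\frac{2x+y}{(x+y)^2}\Big],\qquad N=F-xF_x .\tag{15}$$

### Equilateral configuration: the window of negativity

**Theorem 3.** *Let $m>0$, $0<c_s\le1$ and $c_1\neq0$.*

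(i) *$B^{\rm equil}_\zeta<0$ whenever*

$$\frac14-\frac{17}{32c_s^2}\le r\le\max\Big\{1,\ \frac14+\frac1{2c_s^2}\Big\}.$$

(ii) *If $m^2\ge2$, then $B^{\rm equil}_\zeta<0$ whenever $|r|\le1$.*

(iii) *If $c_s=1$ and $r<-\frac9{32}$, then $B^{\rm equil}_\zeta>0$ for all sufficiently small $m$. If $r>\frac14+\frac{17}{16c_s^2}$, then $B^{\rm equil}_\zeta>0$ for all sufficiently large $m$.*

*Proof.* Since $T_g$ is affine in $g$, parts (i) and (ii) follow from $T_g>0$ at four endpoints:

| Step | Value of $r$ | Value of $g$ | Range needed |
|---|---|---|---|
| 1 | $\frac14+\frac1{2c_s^2}$ | $-\frac34$ | $s\le4$ |
| 2 | $1$ | $\frac14-\frac{3s}8$ | $\frac83\le s\le4$ |
| 3 | $\frac14-\frac{17}{32c_s^2}$ | $\frac{21}{16}$ | $s\le4$ |
| 4 | $-1$ | $\frac14+\frac{5s}8$ | $\frac{17}{10}\le s\le4$, $m^2\ge2$ |

**Step 1.** Let $g<-\frac15$. Choose $\tau_1$ at or before the maximum of $h_g$, with $\ell_1=h_g(\tau_1)>0$ and $p_1=p(\tau_1)$. Split $h_g$ into three pieces:

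- the nonincreasing function equal to $\ell_1$ for $\tau\le\tau_1$ and to $\min(h_g,\ell_1)$ afterwards;
- the function $-(\ell_1-h_g)$, restricted to $\tau<\tau_1$;
- the excess $(h_g-\ell_1)_+$.

The first piece contributes nonnegatively because $J\ge0$. The second is bounded using $\rho\le1$. The third is a superposition of the indicator functions of the intervals $(\tau_-(\ell),\tau_+(\ell))$ on which $h_g>\ell$. Hence

$$U_g\ge-R+\int_{\ell_1}^{\max h_g}\big[J(\tau_+)-J(\tau_-)\big]\,d\ell,\tag{16}$$

with

$$R=\ell_1\,\frac{(1+4\tau_1^2)^{3/4}-1}6-(1-p_1)\,[1+g(2p_1-1)] .$$

For $g=-\frac34$ take $\tau_1$ at the maximum, so that the integral is absent. Equation (12) gives $p_1=0.6519$ and $\ell_1=1.464$. Then $R=0.3310-0.2688<0.065$, and

$$U_{-3/4}+\beta_0(-\tfrac34)>\tfrac1{12}-0.065>0.018 .\tag{17}$$

Thus $T_{-3/4}>0$.

**Step 2.** We first bound $U_{-5/4}$ and then interpolate. In (16) take $g=-\frac54$ and $\tau_1=\frac13$. Then $p_1=\frac9{10}$, $\ell_1=0.4440$ and $R<0.0236$.

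In terms of $\vartheta={\rm arcsinh}\,2\tau$,

$$h_{-5/4}=p^2\big(\tfrac{19}2-10p\big)\cosh^{1/2}\vartheta,\qquad p=\frac8{7+\cosh2\vartheta}.$$

By (12), its maximum is $1.7488$, attained at $p=0.5787$. Its values on the two flanks are:

| | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\vartheta$, rising flank | 0.67 | 0.77 | 0.94 | 1.18 | 1.304 (maximum) |
| $h_{-5/4}$ | 0.566 | 0.843 | 1.286 | 1.692 | 1.749 |
| $\vartheta$, falling flank | 2.23 | 2.13 | 1.96 | 1.72 | 1.59 |
| $h_{-5/4}$ | 0.435 | 0.560 | 0.823 | 1.267 | 1.494 |

The rising values cut $[\ell_1,\max h]$ into five bands. In each column, the falling value lies below the corresponding band. For levels in that band, $\vartheta_-$ and $\vartheta_+$ are therefore at most the two tabulated arguments. Hence $\vartheta_-+\vartheta_+\le2.9$ at every level.

Equations (14) and (16), with $\beta_0(-\frac54)=\frac1{36}$, now give

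$$U_{-5/4}+\beta_0(-\tfrac54)>0.004-\frac D{c_s^2},\qquad D=\frac{1.305}{4\bar\mu}\Big(2.9-\frac{2\pi}\mu\Big)_+ .\tag{18}$$

Here $D=0$ unless $\mu$ is real and exceeds $2\pi/2.9$.

The higher terms of $V_g$ compensate for $D$. The $\beta_k$ are rational combinations of $1$ and $\ln\frac32$. For $k=1,2,3,4$, the numbers $4^k\beta_k(-\frac54)$ exceed $0.0187$, $0.0135$, $0.0105$ and $0.0086$ respectively. With (5),

$$\mathcal G\equiv\sum_{k=1}^4\phi_k4^k\beta_k(-\tfrac54)\ge0.00518\,m^2+0.000246\,m^4 .$$

We claim that

$$\mathcal G+0.004>D.\tag{19}$$

When $D>0$ we have $\bar\mu>0.973\,\mu$, so $\mu^2D\le0.975\mu-2.11$. It is therefore enough to show that

$$\Pi(\mu)=0.000246\mu^6+0.00628\mu^4+0.0169\mu^2-0.975\mu+2.11$$

is positive. This polynomial is convex, with $\Pi'(2.8)<0<\Pi'(2.9)<0.04$ and $\Pi(2.9)>0.015$. Its minimum thus exceeds $0.011$, which proves (19).

Now set $\epsilon=1-c_s^2\in[0,\frac13]$ and $\theta=1-3\epsilon$. The required value of $g$ is $\theta(-\frac54)+(1-\theta)(-\frac34)$. Since $\tau^2+3\tau-\frac12\le\frac54$ on $[0,\frac12]$, we have $\beta_k(g)\ge(1+2.4\epsilon)\beta_k(-\frac54)$. Combining (17) and (18),

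$$T_g>0.004+(1+2.4\epsilon)(1-\epsilon)^4\,\mathcal G-\frac\theta{1-\epsilon}D .$$

On $[0,\frac13]$,

$$(1+2.4\epsilon)(1-\epsilon)^5-\theta=\epsilon\,(0.4-2\epsilon+14\epsilon^2-19\epsilon^3+11\epsilon^4-2.4\epsilon^5)\ge\epsilon\,(0.4-2\epsilon+7\epsilon^2)\ge0 .$$

Hence $T_g>0.004+\frac\theta{1-\epsilon}(\mathcal G-D)$. This is positive by (19), because $0\le\theta/(1-\epsilon)\le1$.

**Steps 3 and 4.** In both steps $\frac{21}{16}\le g\le\frac{11}4$. Let $\chi_x={\rm arcsinh}\,x$. We distinguish two cases.

*Light case: $\mu^2\le0$ or $\mu\chi_x\le\frac94$.* If $\mu>0$, Lemma 2(a) and $x\le2$ give

$$\rho(x)\ge\frac{\sin(9/4)}{9/4}\cdot\frac{{\rm arcsinh}\,2}{2\cdot5^{1/4}}>0.166>\frac1{2\pi}.$$

So throughout this case $\rho(t)\ge\rho(x)$ for $t<x$, and $\rho(t)\le\rho(x)$ for $t>x$. Since $t=x$ corresponds to $p=\frac12$,

$$U_1=2\int_0^1[\rho-\rho(x)]\,(2p-1)\,dp\ge0 .\tag{20}$$

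Write $U_g=U_1+(g-1)Y$, where $Y=U_1-U_0=xF_{xx}(x,0)$. As $U_0<1$, we have $Y>-1$. Therefore

$$T_{21/16}>-\tfrac5{16}+\beta_0(\tfrac{21}{16})=0,$$

which is Step 3 in the light case.

For Step 4, integrate (15) at $y=0$ from $1$ to $x$. There $\lambda N=\lambda xU_0\ge0$, so

$$-Y\le\frac{s\ln s-s+1}{(s-1)^2}=\int_0^1\frac{(1-v)\,dv}{1+(s-1)v}\le0.573-0.072\,s .$$

The last bound follows from convexity in $s$ and the values at $s=1$ and $s=4$.

Also $\phi_1\ge\frac13$ and $\beta_1(g)\ge\beta_1(\frac{21}{16})>0.034$, so $V_g>0.194+0.08s$. Hence

$$T_g>0.194+0.08s-\frac{5s-6}8\,(0.573-0.072s)>0,$$

since this quadratic in $s$ has negative discriminant.

*Heavy case: $\mu\chi_x>\frac94$.* For $x\le2$ we have $\chi_x^2\ge s/2$, and so $s/\chi_x^2\ge1+\chi_x^2/3\ge1+s/6$. It follows that $s\bar\mu^2>5+s/2$.

By (12), the minimum of $h_{11/4}$ lies at $p=0.4094$ and equals $-1.485$. Therefore

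$$h_g=\tfrac{4g}{11}h_{11/4}+\big(1-\tfrac{4g}{11}\big)h_0\ge-0.55\,g .$$

Only the final rise of $h_g$, from its minimum to zero, contributes negatively to $-\int Jh_g'$. By (13),

$$T_g\ge\frac16+\frac g9-\frac{1.1\,g}{5+s/2}.$$

For $g=\frac{21}{16}$, the right side exceeds $\frac5{16}-0.29>0$. In Step 4 we have $5+s/2=4.8+0.8g$, and positivity reduces to $8g^2-39g+72>0$, which holds for all $g$. This completes (i) and (ii).

**Part (iii).** At $c_s=1$ we have $W_g=0$. As $m\to0$, $\rho\to1$ pointwise with $|\rho|\le1$, so $U_g\to1-g$. For $k\ge1$ we have $\phi_k=O(m^2/k)$ and $4^k\beta_k=O(1/k)$, so $V_g\to\beta_0$. Thus

$$T_g\to\tfrac76-\tfrac89g .$$

This limit is negative precisely when $g>\frac{21}{16}$, that is, when $r<-\frac9{32}$. The large-mass statement is Eq. (10). ∎

### The case with $c_s<1$

Theorem 3 shows that the window widens as $c_s^{-2}$. The sign change of the time-derivative structure, which contributes $-c_1(c_1-4c_2)F_{xx}$ up to a positive factor, also persists at reduced sound speed.

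**Proposition 4.** *For every $0<c_s\le1$, the quantity $F_{xx}(2c_s,c_s)$ is negative for $0<m\le\frac32$ and positive for large $m$. It therefore changes sign at some $\mu>0$.*

*Proof.* The large-mass statement is the contact limit.

Let $m\le\frac32$. Then $\rho>0$, and (6) gives $N>0$. Integrating (15) from $1$ shows that $F_{xx}<0$ provided

$$\lambda N<\frac{2x+y}{(x+y)^2}$$

between $1$ and the point in question. For $\lambda\le0$ this is automatic, for all $x>0$.

For $0<\lambda\le\frac14$ we compare with $\lambda=0$. The equation for $t\rho$ gives $t\rho\le\arctan t$, so $N\le N|_{\lambda=0}$ at $y=0$. The maximum principle for $L_y$ extends this inequality to $0\le y\le1$.

At $\lambda=0$, Eq. (3) gives

$$F_x=\frac1{x^2-1}\ln\frac{x+y}{1+y}>0,$$

and (6) gives $F(1,1)=\pi^2/8+\pi^2/24=\pi^2/6$. So for $x\le2$ and $y\le1$,

$$N\le F(2,1)\big|_{\lambda=0}\le\frac{\pi^2}6+\frac14<2 .$$

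Hence $\lambda N<\frac12<\frac59\le(2x+y)/(x+y)^2$. ∎

This conclusion does not depend on the relative normalization of the two vertices. It disagrees with the statement in [5] that the sign change is absent for $c_s<1$.

### Exchange of multiple particles

At this order, the contributions of different mass eigenstates add. Theorem 3 therefore has the following consequence.

**Corollary 5.** *Consider any collection of scalars with masses $m_a>0$ and couplings $c_{1a}\ne0$ and $c_{2a}$. If every ratio $c_{2a}/c_{1a}$ lies in the window of Theorem 3(i), then $B_\zeta^{\rm equil}<0$. The same holds if $m_a^2\ge2$ and $|c_{2a}|\le|c_{1a}|$ for every $a$.*

The ratios need not be equal. As in [4], the sum may also be replaced by a convergent Källén–Lehmann integral with nonnegative density.

When all particles share one ratio $r$, as assumed in [5], we can say more. Equation (9) can be written as

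$$\Lambda_g=\Lambda_{1/4}\Big[1-\frac{r-1/4}{r_a-1/4}\Big],$$

where $r_a$ is the critical ratio of particle $a$, possibly infinite. Theorem 3 gives $\Lambda_{1/4}>0$. The collective critical ratio therefore satisfies

$$\frac1{r_{\rm crit}-1/4}=\sum_a\frac{w_a}{r_a-1/4},\qquad w_a=\frac{c_{1a}^2\Lambda_{1/4}(m_a)}{\sum_bc_{1b}^2\Lambda_{1/4}(m_b)}>0 .$$

This is a weighted mean. Adding particles cannot produce a positive bispectrum at a ratio for which each particle separately gives a negative one.

### Other triangles

For light fields and $c_2=0$, the sign is fixed over the whole shape.

**Proposition 6.** *If $c_1\neq0$, $c_2=0$, $0<m^2\le2$ and $0<c_s\le1$, then $B_\zeta<0$ for every triangle.*

*Proof.* Here $\rho$ is positive and decreasing, so (20) holds for all $x$. Since $S_1>0$, it follows that $N+x^2F_{xx}>0$. Together with the proof of Proposition 4, this gives $-N<x^2F_{xx}<0$ for all $x>0$. In particular, $N$ is positive and increasing in $x$.

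Let $A_i$ be the interior angle opposite $k_i$, and let $j,l$ label the other two sides. By (8), $-B_\zeta$ is a positive multiple of

$$\sum_i\Big[N\cos A_i+(c_s^2+\cos A_i)\frac{k_jk_l}{k_{jl}^2}\,x^2F_{xx}\Big]_{x=c_sk_{jl}/k_i}.$$

We have $2(1+\cos A_i)k_jk_l=k_{jl}^2-k_i^2$ and $k_i/k_{jl}\ge\sin(A_i/2)$. The sum therefore exceeds

$$\frac14\sum_iN_i\,(3\cos A_i-1).$$

Both $N_i$ and $\cos A_i$ decrease with $k_i$, and $\sum_i\cos A_i\ge1$. The last expression is thus nonnegative, by Chebyshev's sum inequality. ∎

## IV. Conclusion

We have proved that scalar exchange gives a negative equilateral bispectrum in an explicit window of $c_2/c_1$, for all masses, all sound speeds $c_s\le1$ and all spectra. The operator $(\delta g^{00})^2\sigma$ can reverse the sign, as found in [5]. For principal-series particles, however, a positive exchange signal requires $|c_2|>|c_1|$ for at least one state. For lighter states at $c_s=1$, reversal at negative $c_2/c_1$ becomes possible exactly below $-9/32$.

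We have not determined the optimal upper edge, which at $c_s=1$ lies between $1$ and $21/16$, nor the optimal lower edge for $c_s<1$. The theorem does not constrain Goldstone self-interactions or diagrams with several massive lines. Exact bispectra at strong mixing are now available [14], and it would be interesting to know whether a window of negativity survives in that regime.
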